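# Online Matching in Geometric Random Graphs of Every Dimension: the Power of Ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online maximum cardinality matching when campaigns and users are random points of $[0,1]^d$, compatible when they are close. Previous work on this problem treats the greedy algorithm CLOSEST in dimension one. We determine, in every dimension and up to constant factors, the fraction of vertices left unmatched as a function of the mean degree $D$. The classical algorithm RANKING, which never looks at the positions, loses a fraction of order $D^{-3/4}$ on the line, $\sqrt{\log D}/D$ in the plane, and $1/D$ in dimension $d\ge3$. The best online algorithm loses a fraction of order $1/D$ for all $d\ge2$, so RANKING is order-optimal from dimension three on. In contrast, CLOSEST loses a fraction of order $D^{-1/2}$ in every dimension. The guarantee for RANKING extends to arbitrary densities on the two sides. The proof represents the lowest available ranks as a random surface with an explicit Gibbs law, and bounds its fluctuations by the Green function of a random walk.

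## 1. Introduction

An advertising platform must assign each incoming user, at once and for good, to a compatible campaign that is still available. Against an adversary, the best competitive ratio for this problem is $1-1/e$. It is attained by RANKING [11], which draws one random order on the campaigns and always picks the first available compatible one.

Simple algorithms do much better than this in experiments [4], and random graph models were introduced to explain why. In Erdős–Rényi graphs of mean degree $D$, both the greedy algorithm and RANKING leave a fraction of about $(\ln 2)/D$ unmatched [17]. Configuration models [18] and stochastic block models [5, 6] have also been analyzed. These graphs are locally tree-like, so they miss the fact that similar campaigns compete for the same users.

Sentenac, Noiry, Lerasle, Ménard and Perchet [20] proposed to capture this with geometric graphs, whose vertices are feature vectors. In dimension one they computed the size of a maximum matching and the fluid limit of CLOSEST, which picks the nearest available neighbor. Their analysis tracks the gaps between consecutive points and is specific to the line. In higher dimension, Ameen, Sentenac and Yu [3] study how the offline matching depends on the service ranges. Kanoria [10] and Yang and Yu [23] study the different objective of minimizing total distance.

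To our knowledge, the basic questions have remained open for feature spaces of dimension $d\ge2$. How much must an online algorithm lose? Is CLOSEST the right rule? Does a good algorithm need to know the features at all? We answer these three questions.

### 1.1 Model and Contributions

Fix $d\ge1$ and $D\ge2$. The graph $\mathbb G_d[n,D]$ has $n$ offline vertices and $n$ online vertices, also called requests, all independent and uniform in $[0,1]^d$. Two vertices on opposite sides are neighbors if their Euclidean distance is less than the radius of a ball of volume $D/n$. For $d=1$ and $D=2c$, this is the model of [20].

Let $\mu_{\rm ALG}$ be the size of the matching built by an algorithm ALG, and $\mu_*$ the size of a maximum matching. The corresponding *losses* are
$$\ell_{\rm ALG}=1-\mathbb E\mu_{\rm ALG}/n,\qquad \ell_*=1-\mathbb E\mu_*/n .$$
Throughout, $c,C,D_0$ are positive constants that depend only on $d$, and $\asymp$ means equality up to such constants. All statements hold for $n$ large enough in terms of $d$ and $D$. Set
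$$\sigma=\sigma_d(D)=\begin{cases}D^{1/4}&d=1,\\ \sqrt{\log D}&d=2,\\ 1&d\ge3.\end{cases}$$

Our contribution has three parts.

**Theorem 1 (informal).** *For $d\ge2$, the best online loss is of order $1/D$, and the offline loss is negligible in comparison.*

**Theorem 2 (informal).** *The loss of RANKING is of order $\sigma/D$.*

**Theorem 3 (informal).** *The loss of CLOSEST is of order $D^{-1/2}$.*

| Loss | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| Maximum matching | $\frac1{D+1}+o(1)$ [20] | $O(D^{-2})$ | $O(D^{-2})$ |
| Best online algorithm | $\Omega(1/D)$ | $\Theta(1/D)$ | $\Theta(1/D)$ |
| RANKING | $\Theta(D^{-3/4})$ | $\Theta(\sqrt{\log D}/D)$ | $\Theta(1/D)$ |
| CLOSEST | $\Theta(D^{-1/2})$ | $\Theta(D^{-1/2})$ | $\Theta(D^{-1/2})$ |

Thus, for $D\ge D_0$, the competitive ratio $\mathbb E\mu_{\rm ALG}/\mathbb E\mu_*$ is $1-\Theta(\sigma/D)$ for RANKING and $1-\Theta(D^{-1/2})$ for CLOSEST. In dimension $d\ge3$, no online algorithm improves the loss of RANKING by more than a constant factor, even if it knows all positions and the distribution. We do not determine the leading constants.

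The mechanism is as follows. Low ranks survive where supply is in excess, so RANKING steers requests toward surpluses, and local imbalances diffuse away. The variance that remains is of order $\int_1^D s^{-d/2}ds\asymp\sigma^2$. CLOSEST moves an imbalance by only a bounded number of radii, so a variance of order $D$ remains.

Theorem 2 is the main result. Its starting point is that RANKING on independent points is a first-come-first-served matching. Such matchings have product-form stationary laws [1, 2], also with abandonment [8] and in continuous space, where Manjrekar [16] related them to the Widom–Rowlinson model. What is new here is the estimate of the spatial fluctuations of this law and its transfer to online matching. We express a variance through a tagged particle, in the spirit of Helffer and Sjöstrand [9] and Kipnis and Varadhan [12]. Section 4 adapts three tools that Yang and Yu [23] use for metric matching: an aggregate variance bound, conditioning on the sequence of matched vertices, and a martingale based on Sibson's identity [22].

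**Organization of the paper.** Section 2 gives the offline and online benchmarks. Section 3 proves the upper bound for RANKING. Section 4 analyzes CLOSEST and proves the lower bounds for both algorithms. Three technical lemmas are proved in Section 5.

## 2. Offline and Online Benchmarks

Under both RANKING and CLOSEST, each request takes its preferred free neighbor according to a fixed order. Let $\xi$ be the signed measure with mass $+1$ at each offline vertex left unmatched and mass $-1$ at each request left unmatched.

**Lemma 1 (Stability).** *For such an algorithm, adding an offline vertex either adds one unmatched offline vertex or removes one unmatched request. Adding a request either removes one unmatched offline vertex or adds one unmatched request. In particular, $\xi$ changes by a unit point mass, and the size of the matching increases by $0$ or $1$.*

*Proof.* Consider two runs whose free sets are $F$ and $F+p$. If the next request does not take $p$ in the second run, it acts identically in both. Otherwise, in the first run it either takes some $p'$, which becomes the new difference, or stays unmatched, after which the runs agree. An added request either stays unmatched or creates such a difference. □

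**The Poisson model.** Rescale space so that the ball $B(x)$ of neighbors of $x$ has volume one, and call its radius $\rho$. Glue the cube into a torus $\Omega$ of volume $V=n/D$. Replace each side by a Poisson process of intensity one on $\Omega\times(0,D]$. The last coordinate is the rank of an offline vertex and the arrival time of a request.

This modifies $o(n)$ vertices in expectation. By Lemma 1, it changes the losses of RANKING, CLOSEST and the maximum matching by $o(1)$. An online algorithm for the Poisson model also yields one for $\mathbb G_d[n,D]$ with additional loss $o(1)$: ignore surplus vertices, simulate missing ones, and discard the matches that use simulated vertices or cross the boundary. We work in the Poisson model unless stated otherwise.

We fix a partition of $\Omega$ into equal cubes $Q$ of volume $\beta\asymp1$. They are small enough that two points in equal or face-adjacent cubes are at distance less than $\rho$. We write $Q\sim Q'$ for face-adjacent cubes.

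**Theorem 1.**
1. *If $d\ge2$, then $\ell_*\le CD^{-2}$.*
2. *For every $d$, every online algorithm has loss at least $c/D$.*
3. *If $d\ge2$, some online algorithm has loss at most $C/D$.*

*Proof.* **Step 1, the maximum matching.** We use the minimax matching theorem of Leighton and Shor [15] and Shor and Yukich [21], see also [7]. For $d\ge2$, with probability at least $1-C/N$, two independent samples of $N$ uniform points of $[0,1]^d$ admit a perfect matching with edges of length at most $C(\log N)^{3/4}N^{-1/d}$.

Tile $\Omega$ with cubes containing on average $N\asymp D^4$ vertices of each side. In each one, discard the surplus of the larger side, which has mean $O(\sqrt N)$. With probability $1-O(1/N)$, the rest is matched with edges of length at most $C(\log D)^{3/4}D^{-1/d}$. This is less than $\rho$ for $D\ge D_0$. The loss is therefore $O(N^{-1/2})$.

**Step 2, the online lower bound.** Work in $\mathbb G_d[n,D]$, and let $U$ be the number of unmatched requests. When $j$ requests remain, at most $j+U$ offline vertices are free. So the next request is matched with probability at most $(j+\mathbb EU)D/n$. If $\mathbb EU\le n/(4D)$, each of the last $\lfloor n/(4D)\rfloor$ requests is lost with probability at least $1/2$. In all cases, $\mathbb EU\ge\frac12\lfloor n/(4D)\rfloor$.

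**Step 3, an online algorithm.** We use a multiscale scheme in the spirit of [10]. Split time into successive epochs $i=I,I-1,\dots,1$ of lengths $t_i\asymp2^i$, where $I=\lfloor\log_2D\rfloor$. Let $\eta_i(Q)$ be the number of requests in $Q$ during epoch $i$, minus its mean $\beta t_i$. Let $\eta_{I+1}(Q)$ be $\beta D$ minus the number of offline vertices in $Q$.

On the lattice of cubes, let $k_i$ be the uniform probability on the box of radius $2^i$. Send mass $k_i(z)$ from $0$ to each $z$ along a lattice path that follows the straight segment. The resulting flow $\theta_i$ is $O((1+r)^{1-d})$ at distance $r$ from $0$, so $\|\theta_i\|_2^2\le Ci$. The flow $\Phi_i=\theta_i*\eta_i$ has divergence $\eta_i-k_i*\eta_i$, and it is known when epoch $i-1$ starts. The fourth moment formula for Poisson sums gives $\mathbb E\Phi_i^4\le C(i2^i)^2$ on each edge.

Round these flows to integers, keeping the cumulative error on each edge below one. During epoch $i-1$, each cube assigns its first requests to adjacent cubes so as to carry out the rounded flow $\Phi_i$, and keeps the others. A request takes any free vertex in the cube to which it is assigned.

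If all planned transfers took place, the final excess of requests over offline vertices in a cube would be
$$\eta_1+\sum_{i\ge2}k_i*\eta_i+O(1).$$
Its expected absolute value is at most $C\sum_i2^{i(1-d)/2}\le C$.

Each missed transfer costs at most one more request. The number missed by $Q$ in epoch $i-1$ is at most $(b-\beta t_{i-1})_+\le b^4/(\beta t_{i-1})^3$, where $b=|\eta_{i-1}(Q)|+\sum_{Q'\sim Q}(|\Phi_i(Q,Q')|+2)$. Its mean is at most $Ci^22^{-i}$, which is summable. Hence $O(1)$ requests are lost per cube, and the loss is $O(V/n)=O(1/D)$. □

## 3. Algorithm RANKING

**Theorem 2.** *For every $d\ge1$ and $D\ge2$,*
$$c\,\frac{\sigma_d(D)}D\le\ell_{\rm RANKING}\le C\,\frac{\sigma_d(D)}D .$$

*Proof structure.* In Section 3.1 we build a stationary version of RANKING with an explicit law. Its free vertices form a Poisson process above a random threshold, and the loss is controlled by the fluctuations of this threshold. In Section 3.2 we bound these fluctuations one Fourier mode at a time. The lower bound is proved in Section 4. For the upper bound we may assume $D\ge D_0$.

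### 3.1 A stationary version of RANKING

Let $\gamma=1/D$. A state is a finite set $F$ of points $p=(x,t)\in\Omega\times(-\infty,D]$, where $t$ is called the *height*. It evolves as follows.

- All heights decrease at unit speed.
- Points are created at height $D$, at rate $e=\exp(1)$ per unit volume.
- Each point is deleted when its own exponential clock of rate $\gamma$ rings.
- Requests arrive at rate one per unit volume. A request at $y$ removes the lowest point above $B(y)$, if there is one. We denote the resulting state by $F^y$.

Let $h(y)=h_F(y)$ be the height of the lowest point above $B(y)$, with $h(y)=D$ if there is none. For $p=(x,t)\notin F$, define
$$S_p=\{y\in B(x):h(y)>t\},\qquad v_p=|S_p|,\qquad \varphi_p=\int_{B(x)}(h(y)-t)_+\,dy .$$
The set $S_p$ consists of the requests that would take $p$ in $F+p$. Adding $p$ decreases $\int h$ by $\varphi_p$. Since $\partial_t\varphi_p=-v_p$,
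$$\int_{-\infty}^D(\gamma+v_p)\,e^{\gamma t-\varphi_p}\,dt=e\qquad\text{for every }x. \tag{1}$$

Write $dp=dx\,dt$, and let $\Pi$ be the law of the Poisson process of intensity $e^{\gamma t}dp$ on $\Omega\times(-\infty,D]$.

**Lemma 2 (Product form).** *The law $\pi(dF)=Z^{-1}\exp\left(\int_\Omega h_F\right)\Pi(dF)$ is stationary.*

*Proof.* The density of $\pi$ is $\varrho(F)\propto\exp(\gamma\sum_{p\in F}t_p+\int h_F)$. Let $N(F)=\bigcup_{p\in F}B(x_p)$. The stationary forward equations are the boundary condition $\varrho(F+(x,D))=e\varrho(F)$, which holds, and
$$\sum_{p\in F}\partial_{t_p}\varrho(F)+\int\varrho(F+p)(\gamma+v_p)\,dp=\big(eV+\gamma|F|+|N(F)|\big)\varrho(F).$$
The sum equals $(\gamma|F|+|N(F)|)\varrho(F)$. Since $\varrho(F+p)=\varrho(F)e^{\gamma t-\varphi_p}$, the integral equals $eV\varrho(F)$ by (1). □

From now on $F$ has law $\pi$, which is invariant under translations of $\Omega$. The Mecke formula for $\Pi$ gives
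$$\mathbb E\sum_{p\in F}\psi(F-p,p)=\mathbb E\int\psi(F,p)\,e^{\gamma t-\varphi_p}\,dp. \tag{2}$$

For a cube $Q$, let $h_Q^-$ and $h_Q^+$ be the infimum and supremum of $h$ over the points within distance $1+\rho$ of $Q$. Set $O_Q=1+h_Q^+-h_Q^-$.

**Lemma 3 (Local regularity).** *For all $r\ge0$, $\mathbb P(O_Q>r)\le Ce^{-cr}$.*

The proof is in Section 5.1.

Given $F$, let $\mathcal M$ be a Poisson process of intensity one on $\{(y,t):t<h(y)\}$. Define the *threshold* and its rescaled version by
$$T_x=\max\{t:(y,t)\in\mathcal M,\ y\in B(x)\},\qquad \Theta_x=De^{T_x/D}.$$
Then $\mathbb P(T_x\le t\mid F)=e^{-\varphi_{(x,t)}}$, and
$$w_x:=\int_{-\infty}^Dv_p\,e^{\gamma t-\varphi_p}\,dt=\mathbb E[e^{\gamma T_x}\mid F]\le e. \tag{3}$$
If $x$ is within distance one of $Q$, then $T_x\le h_Q^+$, and given $F$ the difference $h_Q^--T_x$ is dominated by a standard exponential variable. Since $T_x\le D$, Lemma 3 gives
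$$\mathbb E(\Theta_x-\Theta_{x'})^2\le e^2\,\mathbb E(T_x-T_{x'})^2\le C\qquad\text{if }|x-x'|\le1. \tag{4}$$

**Lemma 4.** *Given $\mathcal M$, the set $F$ is a Poisson process of intensity $e^{\gamma t}dp$ on $\{T_x<t\le D\}$. In particular, its positions have intensity $(eD-\Theta_x)\,dx$.*

*Proof.* The law of $\mathcal M$ given $F+p$ is its law given $F$ conditioned on $T_x<t$, an event of probability $e^{-\varphi_p}$. So (2) yields
$$\mathbb E\sum_{p\in F}\psi(F-p,p,\mathcal M)=\mathbb E\int\psi(F,p,\mathcal M)\,\mathbf 1\{T_x<t\}\,e^{\gamma t}\,dp .$$
This identity characterizes the stated conditional law [14, Theorem 4.1]. □

**Proposition 1.** *We have $\operatorname{Var}\Theta_x\le C\sigma^2$ and $\mathbb E|\Theta_x-D|\le C\sigma$.*

We prove it in Section 3.2, after showing how it is used.

**Proof of the upper bound in Theorem 2.** Run the stationary process $(F_s)$ for $0\le s\le D$. Give each point of $F_0$ its initial height as a rank. Let $R$ be the set of points of $F_0$ that are not removed by their clocks during this period.

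The requests remove points of $R$ exactly as RANKING does on the offline set $R$. Indeed, the points of $F_0\setminus R$ are never taken, and points created later lie above all of $F_0$. The points of $R$ left unmatched belong to $F_D$ and have height at most $0$. By Lemma 4, their expected number is at most $V\,\mathbb E(D-\Theta_x)_+$.

Call a point $(x,t)\in F_0$ *patient* if $t>0$ and its clock rings after time $t$. Given $\mathcal M$, patient points form a Poisson process of intensity $e^{\gamma t}e^{-\gamma t}=1$ on $\{\max(T_x,0)<t\le D\}$. Complete them with an independent Poisson process of intensity one on $\{0<t<T_x\}$. The result $\mathcal X$ is a Poisson process of intensity one on $\Omega\times(0,D]$, independent of the requests. It is therefore the offline side of our model.

There are two kinds of points in $\mathcal X\setminus R$.

- The added points have expected number $V\,\mathbb E(T_x)_+\le V\,\mathbb E(\Theta_x-D)_+$.
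- The patient points removed by their clocks are removed at a negative height. By stationarity, their expected number is at most $\gamma D\cdot V\,\mathbb E(D-\Theta_x)_+$.

By Lemma 1, RANKING leaves at most $|\mathcal X\setminus R|$ more offline vertices unmatched on $\mathcal X$ than on $R$. The expected total is at most $2V\,\mathbb E|\Theta_x-D|\le C\sigma V$. Divide by $n=DV$. □

### 3.2 Fluctuations of the threshold

Fix $a:\Omega\to[-1,1]$, and set
$$f(F)=\sum_{p\in F}a(x_p),\qquad W=\operatorname{Var}\int_\Omega a(x)\Theta_x\,dx .$$

If we forget the heights but keep their order, $(F_s)$ becomes a pure jump Markov process. Let $L$ be its generator. All moments of $|F|$ are finite. Hence $\mathbb E\,L\Psi=0$ whenever $\Psi$ depends only on the ordered list of positions and grows polynomially in $|F|$.

Run two copies from $F$ and $F+p$ with the same creations, clocks and requests. As in Lemma 1, they differ by one point until they merge, and they merge at rate at least $\gamma$. Let $\mathcal L$ be the generator of this pair. Define
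$$u(F)=\int_0^\infty\big(\mathbb E_Ff(F_s)-\mathbb E_\emptyset f(F_s)\big)\,ds,\qquad g(F,F')=u(F')-u(F).$$
The coupling shows that $|g(F,F+p)|\le D$, that $|u(F)|\le D|F|$, and that $\mathbb E_Ff(F_s)\to\mathbb Ef$. Therefore
$$Lu=\mathbb Ef-f,\qquad \mathcal Lg(F,F+p)=-a(x_p).$$

We use the following shorthand, where $p=(x,t)$:
$$g_p=g(F,F+p),\qquad G(y)=g(F^y,F),\qquad \bar G_p=\frac1{v_p}\int_{S_p}G,\qquad A(x)=\int_{-\infty}^Dv_p\bar G_p\,e^{\gamma t-\varphi_p}\,dt .$$
Terms with $v_p=0$ are understood to vanish.

**Lemma 5 (Variance formula).** *We have $W=\mathbb E\int_\Omega a(x)A(x)\,dx$. In particular, $W\le eDV$.*

*Proof.* By Lemma 4, $\operatorname{Var}f=W+\mathbb E\sum_{p\in F}a(x_p)^2$. Equivalently,
$$W=\mathbb E\sum_{p\in F}a(x_p)\big(f(F-p)-\mathbb Ef\big)=-\mathbb E\sum_{p\in F}a(x_p)\,Lu(F-p).$$
Let $\Psi(F)=\sum_{p\in F}a(x_p)u(F-p)$. A creation adds a term to this sum. The term of $p$ disappears when the clock of $p$ rings or when a request falls in $S_p$. Every other event acts on $F-p$ as it does under $L$. With $S_p$ computed in $F-p$, this gives
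$$L\Psi(F)=e\,u(F)\int a+\sum_{p\in F}a(x_p)\Big[Lu(F-p)-\gamma u(F-p)-\int_{S_p}u\big((F-p)^y\big)\,dy\Big].$$
Take expectations, using (1) for the first term and (2) for the last two. We obtain
$$W=\mathbb E\int a(x)\,e^{\gamma t-\varphi_p}\int_{S_p}\big(u(F)-u(F^y)\big)\,dy\,dp,$$
which is the formula. The bound follows from $|G|\le D$ and (3). □

For a function $\psi$ of pairs of ordered lists with $\psi(F,F)=0$, define
$$m(\psi)=\mathbb E\int_\Omega\psi(F^y,F)\,dy=\mathbb E\int\psi(F,F+p)\,v_p\,e^{\gamma t-\varphi_p}\,dp .$$
The second equality is (2). The next lemma says that the law of the difference created by one extra request is subinvariant.

**Lemma 6 (Commutation).** *If $\psi$ is bounded and nonnegative, then $m(\mathcal L\psi)\le0$.*

*Proof.* Let $\Psi(F)=\int\psi(F^y,F)\,dy$, and write $F^\omega$ for the state after an event $\omega$. We compare $m(\mathcal L\psi)$ with $\mathbb E\,L\Psi=0$. The two expressions are identical, except that the first contains $\psi((F^y)^\omega,F^\omega)$ where the second contains $\psi((F^\omega)^y,F^\omega)$.

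Suppose $\omega$ is a creation or the ring of a clock. Then either $(F^y)^\omega=(F^\omega)^y$ and the two terms agree, or $(F^y)^\omega=F^\omega$ and the first term is zero.

Suppose $\omega$ is a request $y'$. If $F^y\ne F^{y'}$, the two requests commute and the terms agree. The set $\{(y,y'):F^y=F^{y'}\}$ is symmetric, and on it exchanging $y$ and $y'$ turns one term into the other. So their integrals agree. □

Define the energy $\mathcal E=\mathbb E\int_\Omega\mathcal E_x\,dx$, where
$$\mathcal E_x=\int_{-\infty}^De^{\gamma t-\varphi_p}\Big[\gamma v_pg_p^2+v_p^2(g_p-\bar G_p)^2+\frac12\iint_{S_p\times S_p}\big(G(y)-G(y')\big)^2\,dy\,dy'\Big]dt .$$

The quantity $\mathcal L(g^2)-2g\mathcal Lg$ is the sum of the squared jumps of $g$, weighted by their rates. Keeping only the clock of $p$ and the requests in $S_p$, we get
$$\big(\mathcal L(g^2)-2g\mathcal Lg\big)(F,F+p)\ \ge\ \gamma g_p^2+\int_{S_p}(G(y)-g_p)^2\,dy .$$
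The right side, multiplied by $v_p$, is the bracket in $\mathcal E_x$. Lemma 6 applied to $g^2$ therefore gives $\mathcal E\le2m(ag)$, where $a$ is evaluated at $x_p$.

For $x$ within distance one of $Q$, we have $v_p=0$ when $t\ge h_Q^+$, and $\varphi_p\ge h_Q^--t$ for all $t$. Hence
$$K_x:=\int_{-\infty}^{h_Q^+}e^{\gamma t-\varphi_p}\,dt\le e^{\gamma h_Q^+}O_Q\le e\,O_Q. \tag{5}$$
By Lemma 5, the Cauchy–Schwarz inequality, (5) and Lemma 3,
$$|m(ag)-W|\le\mathbb E\int v_p\,|g_p-\bar G_p|\,e^{\gamma t-\varphi_p}\,dp\le C\sqrt{V\mathcal E}.$$
Thus $\mathcal E\le2W+C\sqrt{V\mathcal E}$. Since $\mathcal E$ is finite,
$$\mathcal E\le4W+CV. \tag{6}$$

Conversely, the energy controls the increments of $A$.

**Lemma 7 (Connectivity).** *For every unit vector $z$,*
$$\mathbb E\int_\Omega|A(x)-A(x+z)|\,dx\le C\sqrt{V\mathcal E}.$$

The proof is in Section 5.2.

**Proof of Proposition 1.** Let $k$ be a frequency of the torus with $0<|k|\le1$. Take $a(x)=\cos(k\cdot x+\vartheta)$ and $z=k/|k|$. Then $a(x)=\tilde a(x)-\tilde a(x-z)$, where
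$$\tilde a(x)=\frac{\sin(k\cdot x+\vartheta+|k|/2)}{2\sin(|k|/2)},\qquad|\tilde a|\le\frac2{|k|}.$$
Lemmas 5 and 7 and inequality (6) give
$$W=\mathbb E\int\tilde a(x)\big(A(x)-A(x+z)\big)\,dx\le\frac C{|k|}\sqrt{V(W+V)} .$$
Hence $W\le CV/|k|^2$.

Let $s_k$ be the variance of the Fourier coefficient $V^{-1}\int\Theta_xe^{-ik\cdot x}dx$. By Parseval's identity and translation invariance, $\operatorname{Var}\Theta_x=\sum_ks_k$. The bound above and Lemma 5 give
$$s_k\le\frac CV\min(D,|k|^{-2})\qquad\text{for }|k|\le1 .$$
By (4), $\sum_k(1-\cos k\cdot z)\,s_k\le C$ whenever $|z|\le1$. Averaging over $z$ in the unit ball gives $\sum_{|k|>1}s_k\le C$. For $V$ large, we conclude that
$$\operatorname{Var}\Theta_x\le C+C\int_{|k|\le1}\min(D,|k|^{-2})\,dk\le C\sigma^2 .$$

It remains to locate the mean. Let $q$ be the probability that no point of $F$ lies above $B(y)$. By (2) and (3),
$$V(1-q)=\mathbb E|N(F)|=\mathbb E\int w_x\,dx=V\,\mathbb E\Theta_x/D .$$
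So $\mathbb E\Theta_x=D(1-q)$. By Lemma 4 and Chebyshev's inequality,
$$q=\mathbb E\exp\Big(-\int_{B(y)}(eD-\Theta_x)\,dx\Big)\le\mathbb P\Big(\int_{B(y)}\Theta>2D\Big)+e^{-D/2}\le\frac{C\sigma^2}{D^2}+e^{-D/2}.$$
Therefore $\mathbb E|\Theta_x-D|\le C\sigma+Dq\le C\sigma$. □

### 3.3 Arbitrary densities

RANKING does not need to know the distributions, and its guarantee does not require them to be uniform or equal.

**Corollary 1.** *Keep the radius of $\mathbb G_d[n,D]$, and draw the two sides from arbitrary probability densities $f_1,f_2$ on $[0,1]^d$. Then*
$$\limsup_{n\to\infty}\frac{\mathbb E\mu_*-\mathbb E\mu_{\rm RANKING}}n\le C\,\frac{\sigma_d(D)}D .$$

*Proof.* By Lemma 1, changing the densities by $\varepsilon$ in $L^1$ changes both expectations by $O(\varepsilon n)$. So we may assume that they are constant on the cells of a fixed grid. Deleting $o(n)$ vertices separates the cells.

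Consider a cell of volume $b$ on which $\min(f_1,f_2)=\lambda$. A maximum matching has expected size at most $nb\lambda+o(n)$ there. Deleting surplus vertices does not increase the size of the matching built by RANKING. Up to $o(n)$ vertices, it leaves a copy of the uniform model with mean degree $\lambda D$.

By Theorem 2, or trivially if $\lambda D<2$, the gap in this cell is at most
$$Cnb\,\frac{\sigma_d(\max(2,\lambda D))}D+o(n)\le Cnb(1+\lambda)\frac{\sigma_d(D)}D+o(n).$$
Sum over the cells, using $\sum b=1$ and $\sum b\lambda\le1$. □

## 4. Algorithm CLOSEST and the Lower Bounds

**Theorem 3.** *For every $d\ge1$ and $D\ge2$, $\ell_{\rm CLOSEST}\asymp D^{-1/2}$.*

For both algorithms, the loss in the Poisson model is $\mathbb E\|\xi\|/(2n)$, where $\|\xi\|$ is the total number of unmatched vertices.

**Proof of the upper bound.** An unmatched request and an unmatched offline vertex cannot lie in the same cube, so $\|\xi\|=\sum_Q|\xi(Q)|$. By translation invariance, $\mathbb E\xi(Q)=0$. By Lemma 1, adding a vertex changes exactly one of the numbers $\xi(Q)$, by one. The Poincaré inequality for Poisson processes [14, Theorem 18.7] then gives $\sum_Q\operatorname{Var}\xi(Q)\le2DV$. By the Cauchy–Schwarz inequality, $\mathbb E\|\xi\|\le CV\sqrt D$. □

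For the lower bounds, we follow the effect of a single request. Adding a request at position $y$ and time $s$ decreases $\xi$ by a unit mass at some point $X_{y,s}$. Let $\mathcal F_s$ be generated by the offline vertices and by the requests before time $s$. For $s\le D-1$, set
$$R_s=\sqrt{D-s}\ \text{ for RANKING},\qquad R_s=1\ \text{ for CLOSEST}.$$

**Lemma 8 (Effect of one request).** *For both algorithms and all $s\le D-1$:*
1. *For every cube $Q$, $\int_\Omega\mathbb P(X_{y,s}\in Q\mid\mathcal F_s)\,dy\le C$ almost surely.*
2. *There is a constant $M=M(d)\geq 1$ such that $\mathbb P(|X_{y,s}-y|\le MR_s)\ge1/2$.*

The proof is in Section 5.3.

**Proof of the lower bounds in Theorems 2 and 3.** Let $\tau^2=\int_0^{D-1}R_s^{-d}\,ds$. Then $\tau\asymp\sigma$ for RANKING and $\tau\asymp\sqrt D$ for CLOSEST. It suffices to prove that $\mathbb E|\xi(Q)|\ge c\tau$ for each cube $Q$. Define
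$$\psi(y,s)=\tau^{-1}R_s^{-d}\,\mathbf 1\{s\le D-1,\ \operatorname{dist}(y,Q)\le MR_s\}.$$
Let $Y_s$ be the sum of $\psi$ over the requests before time $s$, minus its mean, and let $Y=Y_D$. Then $\psi\le C$ and $\operatorname{Var}Y=\int\psi^2\le C$. Let $\zeta$ be the projection of $\mathbb R$ onto $[-b,b]$, for a large constant $b$.

Write $\nabla_{y,s}$ for the change caused by adding a request at $(y,s)$. The Poisson martingale representation [13], applied conditionally on the offline vertices, gives
$$-\operatorname{Cov}\big(\zeta(Y),\xi(Q)\big)=\iint\mathbb E\Big[\mathbb E\big(\nabla_{y,s}\zeta(Y)\mid\mathcal F_s\big)\ \mathbb P\big(X_{y,s}\in Q\mid\mathcal F_s\big)\Big]dy\,ds .$$
Both factors are nonnegative. Let $\mathcal G_s=\{|Y_s|\le b/3\}$. By Chebyshev's inequality, $\mathbb P(\mathcal G_s^c)\le C/b^2$. For $b$ large, the same inequality applied to $Y-Y_s$ shows that the first factor is at least $\psi(y,s)/2$ on $\mathcal G_s$.

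Translation invariance and the two parts of Lemma 8 give
$$\int_{\operatorname{dist}(y,Q)\le MR_s}\mathbb P(\mathcal G_s,\ X_{y,s}\in Q)\,dy\ \ge\ \frac\beta2-C\,\mathbb P(\mathcal G_s^c)\ \ge\ \frac\beta4,$$
again for $b$ large. Consequently,
$$2b\,\mathbb E|\xi(Q)|\ \ge\ -\operatorname{Cov}\big(\zeta(Y),\xi(Q)\big)\ \ge\ \frac\beta{8\tau}\int_0^{D-1}R_s^{-d}\,ds=\frac{\beta\tau}8 .$$
Summing over the cubes and dividing by $2n$ gives a loss of at least $c\tau/D$. □

## 5. Technical Steps for the Proofs of Sections 3 and 4

### 5.1 Proof of Lemma 3 (Local regularity)

Let $\tau_Q$ be the lowest height of a point of $F$ above $Q$, with $\tau_Q=D$ if there is none. On $Q$, we have $h\le\tau_{Q'}$ for $Q'=Q$ and for every $Q'\sim Q$. Also, $h$ is at least the minimum of $\tau$ over the cubes within distance $\rho$ of $Q$. So $O_Q-1$ is bounded by a sum of $|\tau_{Q'}-\tau_{Q''}|$ over a bounded number of adjacent pairs. It suffices to prove an exponential tail for one such difference.

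**Step 1, the first moment.** Let $\Delta$ be the sum of $|\tau_Q-\tau_{Q'}|$ over all unordered adjacent pairs, and let $\theta=\beta/(4d)$. On $Q$,
$$h\le\tau_Q-\frac1{2d}\sum_{Q'\sim Q}(\tau_Q-\tau_{Q'})_+ .$$
Summing over the cubes gives $\int h\le\beta\sum_Q\tau_Q-2\theta\Delta$.

Under $\Pi$, the $\tau_Q$ are independent. Each has density $\beta e^{\gamma t}\exp(-\beta De^{\gamma t})$ on $t<D$, and an atom of mass $\exp(-\beta De)$ at $D$. Since $De^{\gamma t}\ge D+t$, this law multiplied by $e^{\beta t}$ is at most
$$e^{-\beta D}\big(\delta_D+\beta e^{\gamma t}\mathbf 1\{t<D\}\,dt\big).$$
Keep in $\Delta$ only the edges of a spanning tree, and integrate from the leaves to the root. This gives
$$Z\,\mathbb Ee^{\theta\Delta}\le e^{-VD}(1+e\beta D)(1+2e\beta/\theta)^{V/\beta}.$$

Under $\Pi$, all heights are positive with probability $e^{-VD}$, and then $h\ge0$. So $Z\ge e^{-VD}$. Jensen's inequality now gives $\mathbb E\Delta\le CV$ for $V\ge D$. By translation invariance, $\mathbb E|\tau_Q-\tau_{Q'}|\le C$ for $Q\sim Q'$.

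**Step 2, the tail.** Define
$$\chi(r)=\mathbb E\exp\Big(-\int_Q(h(y)-\tau_Q+r)_+\,dy\Big).$$
Then $\chi(0)=1$. If $Q'\sim Q$ and $\tau_Q-\tau_{Q'}\ge r$, the integral vanishes. Hence $\chi(r)\ge\mathbb P(\tau_Q-\tau_{Q'}\ge r)$. Moreover,
$$\chi(r)\le\mathbb P\big(\tau_Q-\inf_Qh>r/2\big)+e^{-\beta r/2}.$$
By Step 1, $\chi(r_0)\le1/2$ for some constant $r_0$.

We claim that $\chi$ is log-concave. Write
$$Z\chi(r)=\mathbb E_\Pi\exp\Big(\int_{Q^c}h+\int_Q\min(h,\tau_Q-r)\Big).$$
Subdivide all cubes into tiny cubes, and move each point to the center of its tiny cube. The lowest heights in the tiny cubes have the form $\min(H_j,D)$, where the $H_j$ are independent with log-concave densities $\lambda e^{\gamma t}\exp(-\lambda De^{\gamma t})$ on $\mathbb R$.

The exponent is now a sum of minima of affine functions of $(r,(H_j)_j)$, so it is concave. By Prékopa's theorem [19], which states that marginals of log-concave functions are log-concave, the discretized expectation is log-concave in $r$. The integrand is at most $e^{DV}$ and converges almost surely as the mesh vanishes. The claim follows by dominated convergence.

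Therefore $\chi(r)\le2^{-r/r_0}$ for $r\ge r_0$. □

### 5.2 Proof of Lemma 7 (Connectivity)

Fix $F$ and a cube $Q$, and let $\Lambda=\Lambda_Q=2O_Qe^{\gamma O_Q}$. All points $x,x'$ below are within distance one of $Q$.

Let $\kappa_x$ be the measure on $B(x)$ with density
$$\kappa_x(y)=\int_{-\infty}^{h(y)}e^{\gamma t-\varphi_{(x,t)}}\,dt\le K_x .$$
Its total mass is $w_x$, and $A(x)=\int G\,d\kappa_x$. By (3) and the exponential domination of $h_Q^--T_x$, we have $w_x\ge e^{\gamma h_Q^-}/2$. So (5) gives $K_x\le\Lambda w_x$.

**Step 1, one ball.** Let $c_x=A(x)/w_x$. We have
$$\kappa_x(y)\kappa_x(y')\le K_x\min\big(\kappa_x(y),\kappa_x(y')\big)=K_x\int\mathbf 1\{y,y'\in S_p\}\,e^{\gamma t-\varphi_p}\,dt .$$
The third term of $\mathcal E_x$ therefore yields
$$\int(G-c_x)^2\,d\kappa_x=\frac1{2w_x}\iint\big(G(y)-G(y')\big)^2\,d\kappa_x\,d\kappa_x\le\Lambda\,\mathcal E_x. \tag{7}$$
Writing $|\bar G_p|\le|g_p|+|g_p-\bar G_p|$ and using the first two terms of $\mathcal E_x$, we also get
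$$|A(x)|\le\sqrt{w_x\mathcal E_x/\gamma}+\sqrt{K_x\mathcal E_x}\le C\big(\gamma^{-1/2}+\Lambda^{1/2}\big)\sqrt{\mathcal E_x}. \tag{8}$$

**Step 2, two close balls.** Suppose $|x-x'|\le c/\Lambda$, with $c$ small enough that $|B(x)\triangle B(x')|\le1/(2\Lambda)$. The two balls have the same volume, and $(h-t)_+$ oscillates by at most $O_Q$ on their union. Hence
$$|\varphi_{(x,t)}-\varphi_{(x',t)}|\le1/4\qquad\text{for all }t .$$
It follows that $\kappa_{x'}\ge\kappa_x/2$ on $B(x)\cap B(x')$. Also, $\kappa_x(B(x)\setminus B(x'))\le K_x/(2\Lambda)\le w_x/2$. So the measure $\min(\kappa_x,\kappa_{x'})$ has mass at least $w_x/4$. Integrating $(c_x-c_{x'})^2$ against it and using (7), we obtain
$$w_x(c_x-c_{x'})^2\le8\Lambda(\mathcal E_x+\mathcal E_{x'}). \tag{9}$$

By (1), $w_x=e-\gamma\int_{-\infty}^De^{\gamma t-\varphi_{(x,t)}}dt$. The integrands for $x$ and $x'$ agree when $t\ge h_Q^+$, so
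$$|w_x-w_{x'}|\le\gamma K_{x'}\le\gamma\Lambda w_{x'}. \tag{10}$$
Now write
$$A(x)-A(x')=w_x(c_x-c_{x'})+\frac{w_x-w_{x'}}{w_{x'}}A(x').$$
By (8), (9) and (10),
$$|A(x)-A(x')|\le C\Lambda^{3/2}\big(\sqrt{\mathcal E_x}+\sqrt{\mathcal E_{x'}}\big).$$

**Step 3, chaining.** Split the segment from $x$ to $x+z$ into $\lceil\Lambda/c\rceil$ equal steps, apply Step 2 to each, and integrate over $x\in Q$. If $Q^+$ is the set of points within distance one of $Q$, this gives
$$\int_Q|A(x)-A(x+z)|\,dx\le C\Lambda_Q^{5/2}\Big(\int_{Q^+}\mathcal E_x\,dx\Big)^{1/2}.$$
For $D\ge D_0$, Lemma 3 implies $\mathbb E\Lambda_Q^5\le C$. Sum over $Q$, take expectations, and apply the Cauchy–Schwarz inequality. □

### 5.3 Proof of Lemma 8 (Effect of one request)

Call the run without the extra request the *base run*. The *cell* of a free offline vertex is the set of positions at which a request would take it. Cells have diameter at most $2\rho$. When a vertex is taken, the other cells can only grow, and positions that belong to no cell remain so.

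Condition on $\mathcal F_s$ and on the sequence $p_1,\dots,p_N$ of vertices taken after time $s$ in the base run. The request that takes $p_j$ is then uniform in the current cell $C_j$ of $p_j$, independently for different $j$. Let $P_j$ be the orthogonal projection in $L^2(\Omega)$ that averages over each cell once $p_1,\dots,p_j$ have been taken. It acts as the identity outside the cells.

The difference between the two runs starts at the vertex whose cell contains $y$. When it sits at $p_j$ and $p_j$ is taken by a request $y'$, it moves to the vertex whose new cell contains $y'$. If no cell contains $y$ or $y'$, it stops at that position.

Let $\hat X$ be uniform in the final cell of $X_{y,s}$, with $\hat X=X_{y,s}$ if the difference has stopped. Then $|\hat X-X_{y,s}|\le\rho$, and the kernel from $y$ to $\hat X$ is
$$P=P_0P_1\cdots P_N .$$

**Part 1.** The kernel $P$ preserves Lebesgue measure. So the integral in the statement is at most the volume of the $\rho$-neighborhood of $Q$.

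**Part 2 for RANKING.** Let $R\ge1$ and $f(y)=(1-|y|/R)_+$. Define $z_j=P_j\cdots P_Nf-P_jf$ and $r_j=P_jf-f$. Then $z_N=0$, $|r_j|\le2\rho/R$, and
$$z_{j-1}=P_{j-1}(z_j+r_j).$$

The function $z_j$ is in the range of $P_j$. Hence it is orthogonal to $r_j$, and $e_j:=P_{j-1}z_j-z_j$ is supported on $C_j$. Therefore
$$\|z_{j-1}\|^2=\|z_j\|^2-\|e_j\|^2+2\langle e_j,r_j\rangle+\|P_{j-1}r_j\|^2\le\|z_j\|^2+\|r_j\mathbf 1_{C_j}\|^2+\|P_{j-1}r_j\|^2 .$$
The function $P_{j-1}r_j$ is supported on the cells that change at step $j$, which lie within $3\rho$ of $p_j$. So the last two terms are at most $C/R^2$, and they vanish unless $p_j$ is within $R+C$ of the origin. The expected number of such $j$ is at most $CR^d(D-s)$. Since $Pf-f=z_0+r_0$ and $D-s\ge1$,
$$\mathbb E\|Pf-f\|^2\le CR^{d-2}(D-s),\qquad\text{while}\qquad\|f\|^2\asymp R^d .$$

By translation invariance, the unconditional law of $\hat X-y$ does not depend on $y$. Hence $\mathbb E\langle f,Pf\rangle\le\|f\|^2\,\mathbb P(|\hat X-y|\le2R)$. It follows that
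$$\mathbb P(|\hat X-y|>2R)\le\frac{(\mathbb E\|Pf-f\|^2)^{1/2}}{\|f\|}\le\frac{C\sqrt{D-s}}R .$$
Take $R$ to be a large constant multiple of $\sqrt{D-s}$.

**Part 2 for CLOSEST.** We adapt the martingale of [23] to a finite radius. Let $F_j$ be the free set after step $j$, and define
$$U_j=\int_\Omega\min\big(\rho,\operatorname{dist}(y,F_j)\big)^2\,dy\in[0,\rho^2V].$$
Place $p_j$ at the origin. For $y\in C_j$, let $J(y)$ be the nearest point of $F_j$ if it is within distance $\rho$ of $y$, and let $J(y)=y$ otherwise. This is the jump of the difference when $p_j$ is taken by $y$.

The function $\phi(y)=\min(\rho,\operatorname{dist}(y,F_j))^2-|y|^2$ is Lipschitz and vanishes on the boundary of $C_j$. In both cases of the definition of $J$, direct computation gives
$$\nabla\phi=-2J,\qquad|J|^2\le\phi-y\cdot\nabla\phi .$$
Integrating by parts,
$$\int_{C_j}J=0,\qquad\int_{C_j}|J|^2\le(d+1)\int_{C_j}\phi=(d+1)(U_j-U_{j-1}).$$

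Under our conditioning, the position of the difference, lifted to $\mathbb R^d$, is thus a martingale. If the starting point $y$ is distributed according to Lebesgue measure, the mass at $p_j$ just before step $j$ is $|C_j|$, because the projections preserve that measure. The integrated quadratic variation is therefore at most
$$(d+1)(U_N-U_0)\le(d+1)\rho^2V .$$
The martingale starts within $\rho$ of $y$. By translation invariance, $\mathbb E|X_{y,s}-y|^2\le C$, and Markov's inequality concludes the proof. □
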